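\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{A bouncing universe in $f(R,G)$ gravity\\ that is linearly stable at all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct flat, geodesically complete bouncing universes that are exact vacuum solutions of smooth, single-valued Lagrangians $f(R,G)$, where $R$ is the Ricci scalar and $G$ the Gauss-Bonnet invariant. Their linear perturbations have no ghost and no gradient instability at any time, and the tensor coefficients are bounded away from zero. The no-go theorem for Horndeski bounces is therefore evaded in a purely metric theory, without strong gravity in the past. It is enough that the Hessian of $f$ be nondegenerate during an arbitrarily short part of the contraction. In an explicit model the universe contracts with any EoS parameter $-1<\omega<1/3$, crosses the quintom line, bounces, and settles in a stable de Sitter vacuum. We also show that no such bounce exists in $f(R)$ or $R+g(G)$ gravity, and that $a=\cosh\lambda t$ is unstable for every $f$ that is regular at the final de Sitter state.
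\end{abstract}

\section{Introduction}

A bounce replaces the big bang singularity by a smooth passage from contraction to expansion. In flat general relativity this requires matter that violates the null energy condition (NEC), so it is natural to ask whether curvature terms can produce the bounce instead. We ask the following of a successful model.
\begin{itemize}
\item[-] The scale factor is smooth for all $t\in\mathbb R$, with $H<0$ for $t<t_b$, $H>0$ for $t>t_b$ and $\dot H(t_b)>0$. This is what we call a \emph{bounce}. Since $a\ge a(t_b)>0$, all causal geodesics are complete.
\item[-] The field equations hold exactly, with no exotic matter.
\item[-] The perturbations have no ghost or gradient instability at any time.
\end{itemize}

Singh, Shaily and Bamba \cite{SSB} studied $a=\cosh\lambda t$ in a theory of the form $R+g(G)$. They found a change of sign of $H$, a violation of the NEC, and a crossing of the quintom line $\omega=-1$. Their bounce is supported by NEC-violating matter, and its perturbations are not examined. Earlier, Bamba \textit{et al.} \cite{BMMO} obtained the same scale factor in vacuum, with $g$ singular at the bounce, and tested homogeneous perturbations. Other Gauss-Bonnet bounces use a Lagrange multiplier \cite{EOOP} or a matter fluid \cite{Lohakare}. Flat bounces also occur in $f(R)$ gravity \cite{Paul}, and Nashed and Eid \cite{NE} recently imposed the stability conditions on a finite interval around one.

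Stability over the whole history is much harder. In Horndeski theory, which includes $f(R)$ and $R+g(G)$, it is impossible unless the tensor gradient coefficient decays so fast that graviton geodesics are incomplete \cite{LMR,Kobayashi}. The same holds for multi-Galileons \cite{AK}. The known ways out include accepting this strong-gravity regime \cite{Kobayashi,IS}, adding beyond-Horndeski operators \cite{Cai,Creminelli,Kolevatov}, and using a vector field \cite{Nilsson}. Each of these adds an independent field to the metric. We know of no $f(R,G)$ model that meets all three requirements.

In this paper we construct such models. De Felice and Suyama \cite{DS} found that a generic $f(R,G)$ adds a $k^4$ term to the scalar dispersion relation. Terms of this kind have been used to limit gradient instabilities \cite{Pirtskhalava}. We show that in $f(R,G)$ gravity the interaction responsible for the $k^4$ term also changes the $k^2$ term, and can remove the instability altogether. As in \cite{Cai,Creminelli}, the change allows the monotonic function of the no-go theorem to pass through zero.

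Section 2 sets up the theory and a reconstruction technique that controls the Hessian of $f$. Section 3 derives the quadratic action. Section 4 contains the main result (Theorem \ref{main}), an explicit model, and restrictions obeyed by every stable bounce (Theorem \ref{nogo}). We conclude in Section 5.

\section{Formulation of $f(R,G)$ gravity and the reconstruction technique}

We consider the action
\begin{equation}
S=\frac1{2\kappa}\int f(R,G)\sqrt{-g}\,d^4x+S_m ,
\qquad G=R^2-4R_{ij}R^{ij}+R_{ijkl}R^{ijkl}.
\end{equation}
For the flat FLRW metric, $R=6(2H^2+\dot H)$ and $G=24H^2(H^2+\dot H)$, so that
\begin{equation}\label{GR}
\dot G-4H^2\dot R=48H\dot H^2 .
\end{equation}
We write $F=f_R$, $\xi=f_G$, $u=4\dot\xi$, $V=FR+\xi G-f$, and
\begin{equation}\label{defs}
A=F+Hu,\qquad B=F+\dot u,\qquad D=\dot F+H^2u,\qquad \Theta=D+2HA .
\end{equation}
In this notation the standard field equations \cite{DS,SSB} read
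\begin{align}
V&=6H(D+HF)-2\kappa\rho,\label{fr}\\
\dot D&=HD-2\dot HF-\kappa(\rho+p).\label{ray}
\end{align}
We set $\rho=p=0$ everywhere except in Proposition \ref{fG}. The definitions and (\ref{GR}) give
\begin{align}
\dot A&=D+H(B-A)+\dot Hu,\label{Adot}\\
J&\equiv\dot F\dot R+\dot\xi\dot G=D\dot R+12H\dot H^2u .\label{J}
\end{align}

Let $M$ be the Hessian of $f$ and let $w=(1,4H^2)$. The perturbations will depend on $M$ only through
\begin{equation}\label{mu}
\mu=-256\dot H^2\,\frac{\det M}{w^TMw}
=-256\dot H^2\,\frac{f_{RR}f_{GG}-f_{RG}^2}{f_{RR}+8H^2f_{RG}+16H^4f_{GG}} .
\end{equation}
The usual reconstruction treats time as an auxiliary field (see \cite{BMMO} and references therein) and gives $\mu=0$. The following extension lets us prescribe $\mu$ without changing the background.

\begin{lemma}\label{rec}
Let $a>0$, $F$ and $u$ be smooth functions on $\mathbb R$ that satisfy (\ref{ray}) in vacuum, with $\dot R>0$ and $J>0$. Let $\mu\ge0$ be smooth, with support in the set where $\dot H\ne0$. Then there is a smooth function $f$, defined on an open neighbourhood of the curve $(R(t),G(t))$, for which $a$ is a vacuum solution with the given $F$, $u$ and $\mu$.
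\end{lemma}

\begin{proof}
Define $\xi=\frac14\int u\,dt$, and define $V(t)$ by (\ref{fr}). Using (\ref{ray}),
\[
\dot V=6(\dot H+H^2)D+6H^2\dot F=\dot FR+\dot\xi G .
\]
Introduce coordinates $(\tau,z)$ in the $(R,G)$ plane by
\[
R=R(\tau)-z\,\dot\xi(\tau),\qquad G=G(\tau)+z\,\dot F(\tau).
\]
At $z=0$ the Jacobian is $J>0$, and the line $z=0$ is embedded because $\dot R>0$. Hence these are coordinates on a neighbourhood of the curve. Set
\begin{equation}\label{f}
f=F(\tau)R+\xi(\tau)G-V(\tau)-\tfrac12\nu(\tau)z^2,\qquad
\nu=\frac{\mu JD^2}{256\dot H^2\,(J+9\mu H^2\dot H^2)} ,
\end{equation}
with $\nu=0$ off the support of $\mu$. The identity $\dot F(\tau)R+\dot\xi(\tau)G=\dot V(\tau)$ holds for all $z$. The first three terms of $f$ therefore have gradient $(F(\tau),\xi(\tau))$, and (\ref{fr}) and (\ref{ray}) are satisfied.

On the curve we have $J\,d\tau=\dot F\,dR+\dot\xi\,dG$ and $J\,dz=\dot R\,dG-\dot G\,dR$, and the Hessian is $J\,d\tau^2-\nu\,dz^2$. By (\ref{GR}), $d\tau(w)=D/J$ and $dz(w)=-48H\dot H^2/J$. Thus
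\[
\det M=-\frac\nu J,\qquad
w^TMw=\frac{D^2}J-\frac{2304\,\nu H^2\dot H^4}{J^2}=\frac{D^2}{J+9\mu H^2\dot H^2},
\]
and (\ref{mu}) returns the prescribed $\mu$.
\end{proof}

On an interval where $\mu=0$, the function (\ref{f}) is the stationary value over $\tau$ of $F(\tau)R+\xi(\tau)G-V(\tau)$. This is a Horndeski theory, with second-order field equations. If also $u=0$ there, it is $f(R)$ gravity up to a topological term.

\section{Perturbed field equations in $f(R,G)$ gravity}

Let $k$ be the comoving wavenumber and $\ell=k^2/a^2$. Vector modes do not propagate. Tensor modes $\gamma$ have the Lagrangian $a^3(A\dot\gamma^2-B\ell\gamma^2)/8\kappa$ \cite{KYY,DT}, so $c_T^2=B/A$. For scalar modes we write
\[
ds^2=-(1+2\alpha)dt^2-2\partial_i\chi\,dt\,dx^i+a^2(1+2\zeta)d\mathbf x^2 .
\]
We use the gauge $\delta F+4H^2\delta\xi=0$ of \cite{DS}, which is available when $D\neq0$. The form of the next action is due to \cite{DS}. What we need is the closed expression (\ref{key}) for its gradient coefficient.

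\begin{lemma}\label{quad}
Let $\Delta=\Theta^2+3\mu AH^4$. Where $D\ne0$ and $\Delta\neq0$, the scalar Lagrangian is $a^3L/\kappa$ with
\begin{equation}\label{L}
L=Q\dot\zeta^2-C\ell\zeta^2-\frac{Q\mu}{12A}\,\ell^2\zeta^2,\qquad Q=\frac{3AD^2}{\Delta},
\end{equation}
\begin{equation}\label{C}
C=\frac1a\frac{d}{dt}(aZ)-B,\qquad Z=\frac{A\,[\,4A\Theta+3\mu H^2(2HA-D)\,]}{2\Delta}.
\end{equation}
Where $H\neq0$,
\begin{equation}\label{key}
C=\frac{D\dot H}{H^3}+\frac1a\frac d{dt}(aY),\qquad Y=\frac{\Theta D^2}{2H^2\Delta}.
\end{equation}
On an interval where $\mu=0$,
\begin{equation}\label{cs}
c_S^2\equiv\frac CQ=\frac{4-c_T^2}3+\frac{4\dot Hu}{3D}.
\end{equation}
\end{lemma}

\begin{proof}
Put $K=\dot\zeta-H\alpha$ and $y=8\dot H\delta\xi$. For $\det M\ne0$, write $f=FR+\xi G-V(F,\xi)$, where $V$ has Hessian $M^{-1}$. With $F$ and $\xi$ unperturbed, the quadratic Lagrangian is the unitary-gauge Horndeski one \cite{KYY},
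\[
L_0=-3AK^2+3D\alpha K+\ell\zeta(B\zeta+2A\alpha)+\ell\chi(2AK-D\alpha).
\]
The perturbations of $F$ and $\xi$ add
\[
\tfrac12\delta\xi\,(\delta G-4H^2\delta R)-\tfrac14\delta\xi^2\,\frac{w^TMw}{\det M}.
\]
Equations (45) and (46) of \cite{DS} give $\delta G-4H^2\delta R=16\dot H[3HK+\ell(\zeta-H\chi)]$. Hence
\begin{equation}\label{L1}
L=L_0+y\,[\,3HK+\ell(\zeta-H\chi)\,]+y^2/\mu .
\end{equation}
If $\det M=0$, then $(\delta F,\delta\xi)$ is parallel to $(\dot F,\dot\xi)$, and the gauge condition forces $y=0$. This is the case $\mu=0$ of what follows. The equations for $\chi$, $\alpha$ and $y$ are
\begin{equation}\label{con}
D\alpha+Hy=2AK,\qquad \Theta\ell\chi=3DK+2A\ell\zeta,\qquad
y=\tfrac12\mu\,(H\ell\chi-3HK-\ell\zeta).
\end{equation}
After substituting $y$, the linear system for $(\alpha,\ell\chi)$ has determinant $\Theta^2+\frac32\mu H^3(\Theta-D)=\Delta$. All metric perturbations are therefore regular at a zero of $\Theta$ if $\Delta\ne0$. We may compute at $\Theta\ne0$ and extend by continuity.

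Using the first of (\ref{con}) to eliminate $\alpha$ gives
\[
L=\frac{3A(D\dot\zeta+H^2y)^2}{\Theta^2}+\frac{y^2}\mu+\ell\zeta\Big(B\zeta+\frac{4A^2\dot\zeta+Dy}\Theta\Big).
\]
Eliminating $y$ then gives
\[
L=\frac{3AD^2}{\Theta^2}\dot\zeta^2+B\ell\zeta^2+\frac{4A^2}\Theta\ell\zeta\dot\zeta
-\frac{\mu D^2}{4\Delta\Theta^2}\big(6AH^2\dot\zeta+\Theta\ell\zeta\big)^2 .
\]
The coefficient of $\dot\zeta^2$ is $Q$, and that of $\ell\zeta\dot\zeta$ is $2Z$. An integration by parts yields (\ref{L}) and (\ref{C}).

Next, $Z=A/H-D/(2H^2)+Y$. From (\ref{Adot}) and (\ref{ray}),
\[
\frac1a\frac d{dt}\frac{aA}H=B+\frac DH-\frac{\dot HF}{H^2},\qquad
\frac1a\frac d{dt}\frac{aD}{2H^2}=\frac DH-\frac{\dot HF}{H^2}-\frac{D\dot H}{H^3},
\]
and (\ref{key}) follows. Finally, for $\mu=0$ we have $Z=2A^2/\Theta$. Using (\ref{Adot}) and $\dot\Theta=H(D+2\dot Hu+2\dot A)$, we find $C=[(4A-B)D^2+4A\dot HuD]/\Theta^2$, which is (\ref{cs}).
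\end{proof}

As a check, take $f\propto(R^2-\frac{12}5G)^{-1}$ and $a\propto t^{5/2}$. At $t=1$, up to a common factor, $A=72$, $D=-240$, $\Theta=120$ and $\mu=1024/75$. The lemma gives $c_S^2=37/45$ and $H^2\mu/12A=8/81$, in agreement with Eqs.~(75) and (76) of \cite{DS} for this model.

Following \cite{DS}, we call a solution \emph{stable} if at all times
\begin{equation}\label{stable}
A>0,\qquad B>0,\qquad Q>0,\qquad C>0,\qquad \mu\ge0 .
\end{equation}
Then every mode has positive kinetic energy and positive squared frequency, at every wavelength.

The no-go theorem \cite{Kobayashi} can be read off from (\ref{C}). If $C>0$ and $\int aB\,dt$ diverges at both ends, then $aZ$ must increase from $-\infty$ to $+\infty$ and pass through zero. This is impossible when $\mu\equiv0$, since $Z=2A^2/\Theta$. For $\mu>0$ the numerator of $Z$ can vanish. The multi-field theorem \cite{AK} does not apply, because it requires positive kinetic and gradient matrices for all the scalars, whereas $y$ does not propagate.

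\section{Dynamical status of the bouncing evolution}

\subsection{Construction of a stable bounce}

Equation (\ref{key}) suggests the construction. During a contraction with $\dot H<0$ and $D>0$, its first term is positive, and a large $\mu$ makes the second term small. In such a period $\Theta$ can change sign safely.

\begin{theorem}\label{main}
Let $a(t)$ be a bounce with $\dot R>0$. Let $I=[t_0,t_3]$ be any interval, however short, such that $H<0$ and $\dot H<0$ for $t\le t_3$. Suppose that the $f(R)$ equation
\begin{equation}\label{fReq}
\ddot{\bar F}-H\dot{\bar F}+2\dot H\bar F=0
\end{equation}
has a solution on $[t_0,\infty)$ with $\bar F>0$, $\dot{\bar F}>0$ and $\dot{\bar F}+2H\bar F>0$. Then $a$ is an exact vacuum solution of a smooth, single-valued $f(R,G)$, defined on a neighbourhood of the trajectory, with the following properties.
\begin{itemize}
\item[(i)] The conditions (\ref{stable}) hold for all $t\in\mathbb R$.
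\item[(ii)] $B\ge A\ge\mathrm{const}>0$ on $\mathbb R$. For $t\le t_0$, $Q=3A$ and $C>A$.
\item[(iii)] The theory is of Horndeski type for $t<t_0$, and is $f(R)$ gravity with $f_R=\bar F$ for $t>t_3$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: the background.} Choose $t_0<t_1<t_2<t_3$. For $t\ge t_2$ take $F=\bar F$ and $u=0$. For $t\le t_3$ put $h=-H>0$ and $\epsilon=-\dot H/H^2>0$, and let a prime denote $h^{-1}d/dt$, so that $h'=\epsilon h$.

On $I$, the ratio $\bar x=h\bar F/\dot{\bar F}$ lies in $(0,\frac12)$. By (\ref{fReq}),
\begin{equation}\label{xbar}
\bar x'=\epsilon\bar x(1-2\bar x)+1+\bar x>0 .
\end{equation}
Let $\eta$ be smooth and nondecreasing, with $\eta=0$ for $t\le t_1$ and $\eta=1$ for $t\ge t_2$. Put $s=1-\eta+\eta\bar x$. Then $s\ge\bar x$ and $s'\le\bar x'$ on $I$. Solve
\begin{equation}\label{ric}
x'=\epsilon x(1-2x)+1+s,\qquad D'=(2\epsilon x-1)D
\end{equation}
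backwards in time, starting from $x=\bar x$ and $D=\dot{\bar F}$ on $[t_2,t_3]$.

Since $x'>0$ at $x=\frac12$, the solution stays below $\frac12$ in the past. Since $x'\le2$ for $x\le0$, it cannot reach $-\infty$ in a finite time. So $x$ and $D$ exist for all $t\le t_3$, and $D>0$. On $I$,
\[
(\bar x-x)'=\epsilon(1-2\bar x-2x)(\bar x-x)+\bar x-s ,
\]
and $\bar x-s\le0$. Integrating backwards from $t_2$ gives $x\le\bar x$. Hence $x\le s$ for all $t\le t_3$. Define
\begin{equation}\label{Fu}
F=\frac{xD}h,\qquad u=-\frac{(s-x)D}{h^2}\le0 .
\end{equation}
By (\ref{ric}), $\dot F=(1+s-x)D=D-H^2u$ and $\dot D=HD-2\dot HF$. Thus (\ref{defs}) and (\ref{ray}) hold, and the two definitions of $F$ and $u$ agree on $[t_2,t_3]$. Equation (\ref{J}) gives $J\geq D\dot R>0$ for all $t$.

\emph{Step 2: the tensor modes.} For $t\ge t_2$, $A=B=\bar F$ is positive and increasing. For $t\le t_3$, Eqs.~(\ref{ric}) and (\ref{Fu}) give
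\begin{equation}\label{AB}
A=\frac{sD}h>0,\qquad \Theta=(1-2s)D,\qquad
\frac hD(B-A)=1+s-s'-\epsilon x+2\epsilon s(1-x).
\end{equation}
On $I$ we use $s\ge\bar x$, $s'\le\bar x'$ and (\ref{xbar}) to obtain
\[
\frac hD(B-A)\ge\epsilon(\bar x-x)(1+2\bar x)\ge0 .
\]
For $t\le t_1$ we have $s=1$ and $\Theta=-D$, so
\begin{equation}\label{past}
c_T^2=3+\epsilon(2-3x)>3,\qquad A'/A=\epsilon(2x-1)-1<0 .
\end{equation}
Thus $A\ge A(t_1)$ for $t\le t_1$. This proves the first claim in (ii).

\emph{Step 3: the scalar mode.} Where $\Theta\ne0$, let $C_0$ be the value that $C$ takes for $\mu\equiv0$, and let $Y_0=D^2/(2H^2\Theta)$. For $t\ge t_2$, Eq.~(\ref{cs}) gives $c_S^2=1$. For $t\le t_1$ we have $\dot Hu/D=\epsilon(1-x)$, and it gives
\begin{equation}\label{cspast}
c_S^2=\tfrac13\,[\,1+\epsilon(2-x)\,]>\tfrac13 .
\end{equation}
So $C_0>0$ outside $(t_1,t_2)$. Moreover $\Theta<0$ for $t\le t_1$ and $\Theta>0$ for $t\ge t_2$.

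Let $b$ be a smooth function that vanishes outside $I$, is nondecreasing on $[t_0,t_1]$, equals $1$ on $[t_1,t_2]$, and is nonincreasing on $[t_2,t_3]$. For a constant $n>0$, put
\begin{equation}\label{muchoice}
\mu=\frac{n\,b\,\Omega}{3AH^4},\qquad \Omega=\Theta^2+\eta(1-\eta)D^2 .
\end{equation}
Since $\Theta\ne0$ wherever $\eta$ is $0$ or $1$, we have $\Omega>0$. Hence $\Delta=\Theta^2+nb\,\Omega>0$ and $Q>0$ at all times. It remains to show that $C>0$ on $I$, where $D\dot H/H^3>0$.

On $[t_0,t_1]$ and $[t_2,t_3]$ we have $Y=\sigma Y_0$ with $\sigma=1/(1+nb)$. Equation (\ref{key}) becomes
\[
C=(1-\sigma)\frac{D\dot H}{H^3}+\sigma C_0+\dot\sigma Y_0 .
\]
On the first interval $\dot\sigma\le0$ and $Y_0<0$. On the second, $\dot\sigma\ge0$ and $Y_0>0$. So $C>0$ on both, for every $n$.

On the compact interval $[t_1,t_2]$,
\[
Y=\frac{\Theta D^2}{2H^2(\Theta^2+n\Omega)} .
\]
As $n\to\infty$, both $Y$ and $\dot Y$ tend to zero uniformly. Hence $C>0$ there once $n$ is large enough. This proves (i), and (\ref{cspast}) completes (ii). Lemma \ref{rec} now provides $f$, and (iii) follows from the remark after its proof.
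\end{proof}

By (ii), $\int aB\,dt$ diverges at both ends, so graviton geodesics are complete as well.

\subsection{Hubble parameter and scale factor of an explicit model}

We now show that the hypotheses of Theorem \ref{main} can be met. For a constant $\lambda>0$, take
\begin{equation}\label{core}
\bar F=\psi^2=2+62\tanh(31\lambda t),\qquad H=\lambda(\psi-1)(\psi-2),
\end{equation}
in the range $1<\psi<8$. Then
\[
D=\dot{\bar F}=\tfrac12\lambda(64-\bar F)(\bar F+60)>0 .
\]
With $\bar F$ as the time variable, (\ref{fReq}) reads $dD/d\bar F=H-2\bar F\,dH/d\bar F$. Both sides equal $\lambda(2-\bar F)$.

The Hubble parameter has its minimum at $\psi=\frac32$, at a time we call $t_m$. It vanishes at $\psi=2$, which is the bounce, and tends to $42\lambda$. The function $\Theta=D+2H\bar F$ obeys $d\Theta/d\bar F=3H$. It is therefore smallest at the bounce, where $\Theta=1920\lambda>0$. Also
\begin{equation}
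\frac1{6\lambda^2}\frac{dR}{d\bar F}
=\Big(1-\frac3{2\psi}\Big)(3\psi^2-12\psi+10)+\frac{3(64-\bar F)(\bar F+60)}{8\psi^3}.
\end{equation}
For $1\le\psi\le3$, the first term is at least $-1$ and the second exceeds $50$. For $3\le\psi\le8$, the first is positive and the second is nonnegative. Hence $\dot R>0$.

To specify the past, fix any $\epsilon_-\in(0,2)$. At $t_m$ we have $\epsilon=0$ and $\dot\epsilon=-\ddot H/H^2<0$. We can therefore choose $t_0<t_3<t_m$ with $0<\epsilon<\epsilon_-$ and $\dot\epsilon<0$ on $[t_0,t_3]$. Keep (\ref{core}) for $t\ge t_0$. Extend $\epsilon$ to $t<t_0$ as a smooth nonincreasing function that equals $\epsilon_-$ at early times, and set
\begin{equation}
\frac1{H(t)}=\frac1{H(t_0)}-\int_t^{t_0}\epsilon\,dt,\qquad a=\exp\int H\,dt .
\end{equation}
Then $H<0$ and $\dot H<0$ for $t\le t_3$, and
\[
\dot R=6h^2\,[\,2\epsilon h(2-\epsilon)-\dot\epsilon\,]>0 .
\]
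All the hypotheses of Theorem \ref{main} hold, and the curvature is bounded.

At early times $a\propto(t_s-t)^{1/\epsilon_-}$ for a constant $t_s$. There (\ref{ric}) is autonomous, and $x$ tends monotonically to $\frac14\big(1-\sqrt{1+16/\epsilon_-}\,\big)$ as $t\to-\infty$. By (\ref{past}) and (\ref{cspast}), both propagation speeds have finite positive limits.

For $t>t_3$ the Lagrangian is given parametrically by $f=\bar FR-V$ and $R=dV/d\bar F$, with
\begin{equation}
V=3\lambda^2(\psi-1)(\psi-2)(\psi^4-6\psi^3+8\psi^2+3840).
\end{equation}
It is analytic at the final de Sitter point $\bar F=64$. There $f_{RR}>0$, and the scalaron has squared mass $(f_R/f_{RR}-R)/3=3968\lambda^2>0$. The final state is thus a stable vacuum of ordinary $f(R)$ gravity. As in any approach to de Sitter space, $Q$ tends to zero as the scalaron comes to rest.

\begin{proposition}\label{bdd}
In this model, every Fourier mode of $\zeta$ and $\gamma$ with $k>0$ is bounded on the whole time axis.
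\end{proposition}

\begin{proof}
The mode equations have smooth coefficients, so only the two ends need attention. At early times, the function $E=\zeta^2+\dot\zeta^2/(c_S^2\ell)$ obeys
\[
\dot E=-\frac{\dot\zeta^2}{c_S^2\ell}\,\frac d{dt}\ln\big(a^4Q^2c_S^2\big).
\]
Both $a$ and $Q=3A$ decrease with time, so $-\dot E\le E\,|d\ln c_S^2/dt|$. Since $c_S^2$ is monotone with a positive limit, $E$ is bounded as $t\to-\infty$.

At late times, $d(a^3Q\dot\zeta)/dt=-k^2aQ\zeta$, with $a\sim e^{42\lambda t}$ and $Q\sim e^{-124\lambda t}$. Hence
\[
\int_T^\infty\frac{dt}{a^3Q}\Big(1+k^2\int_T^taQ\,dt'\Big)<\infty ,
\]
and Gronwall's inequality bounds $\zeta$. The same two arguments apply to $\gamma$, with $A$ and $c_T$ in place of $Q$ and $c_S$.
\end{proof}

\subsection{Deceleration and EoS parameters}

The deceleration parameter is $q=\epsilon-1$, and the effective EoS parameter is $\omega=-1+2\epsilon/3$. The early value of $\omega$ can be anywhere in $(-1,\frac13)$. For example, $\epsilon_-=\frac32$ gives a matter-like contraction, with $\omega=0$ and $q=\frac12$.

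The EoS parameter then decreases and crosses the quintom line at $t_m$, before the bounce. For $t>t_m$ we have $\dot H>0$, so $\omega<-1$ and $q<-1$ wherever $H\ne0$. Both tend to $-1$ at late times. The model therefore meets the kinematic criteria used in \cite{SSB}.

\subsection{Energy conditions and restrictions on stable bounces}

The effective fluid violates the NEC for $t>t_m$, but no matter is present. We now show that this cannot be achieved in the simpler theories. Define $P=(D+2HF)/a$. Equations (\ref{defs}) and (\ref{ray}) give
\begin{equation}\label{P}
a\dot P=2H(D-HA)-\kappa(\rho+p),\qquad
a\frac d{dt}\frac Fa=D-HA,\qquad a\frac d{dt}\frac ua=B-A .
\end{equation}

\begin{proposition}\label{fG}
In $f=R+g(G)$ gravity, a flat bounce requires either matter that violates the NEC or a tensor ghost. This remains true if $g$ is singular at $G=0$, provided that (\ref{ray}) holds across the bounce in integrated form.
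\end{proposition}

\begin{proof}
Here $F=1$ and $D=H(A-1)$. So $aP=H(1+A)$ and $a\dot P=-2H^2-\kappa(\rho+p)$. If $A\ge0$, then $P$ has the sign of $H$. If the NEC holds, then $P$ cannot increase. These are incompatible with $H$ passing from negative to positive values.
\end{proof}

This covers the models of \cite{SSB,BMMO}. For general $f$ we use conditions weaker than (\ref{stable}), which allow $D$ to vanish. We call a solution \emph{weakly stable} if $A>0$ at all times, and $0\le\mu<\infty$ and $C\ge0$ wherever $D\Theta\ne0$.

\begin{theorem}\label{nogo}
Consider a weakly stable vacuum bounce in any smooth $f(R,G)$ theory. Reversing time if necessary, assume that $P(t_b)\ge0$. Then:
\begin{itemize}
\item[(i)] for $t<t_b$, $D$ is positive, and $P$ is positive and decreasing;
\item[(ii)] $u<0$ at arbitrarily early times.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We have $D(t_b)\ge0$. If $D(t_b)=0$, then $\dot D(t_b)=-2\dot HA<0$. In either case $D>0$ just before $t_b$. By (\ref{P}), $\dot P<0$ whenever $H<0$ and $D>0$. It therefore suffices to show that $D$ has no zero before $t_b$.

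Suppose that $t_*$ is the last such zero. Then $P(t_*)>0$, so $F(t_*)<0$. Also $\Theta(t_*)=2HA<0$. Just after $t_*$ we have $\Delta\ge\Theta^2$, and so
\[
-\frac{D^2}{2H^2|\Theta|}\le Y\le0 .
\]
In particular $Y\to0$ as $t\to t_*^+$. Put $X=(D/a)^2$ and $r=a^3/(4FH^3)$, which is smooth and positive near $t_*$. By (\ref{ray}), $aD\dot H/H^3=-r\dot X$. The condition $C\ge0$ in (\ref{key}) then reads $d(aY)/dt\ge r\dot X$. Integrating from $t_*$ gives
\[
0\ge aY\ge rX-\int_{t_*}^t\dot rX\,dt' .
\]
By Gronwall's inequality, $X=0$ just after $t_*$. This contradicts the choice of $t_*$.

(ii) Suppose that $u\ge0$ for all $t\le T<t_b$. Then $F=A-Hu>0$ and $D=aP-2HF\ge aP$. By (\ref{P}) and (i), $d(F/a)/dt\ge P(T)>0$ for $t\le T$. So $F$ is negative at early enough times, a contradiction.
\end{proof}

\begin{corollary}\label{cor}
\begin{itemize}
\item[(a)] No vacuum bounce in $f(R)$ gravity has $f_R>0$ at all times.
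\item[(b)] In a weakly stable vacuum bounce with $a\to\infty$ at both ends, $H$, $F$, $\dot F$ and $u$ cannot all be bounded. In particular, $a=\cosh\lambda t$ is not weakly stable for any $f$ that is smooth near its trajectory, including the de Sitter end point $(R,G)=(12\lambda^2,24\lambda^4)$.
\item[(c)] In a weakly stable vacuum bounce where $a\to\infty$ and $H$, $F$, $\dot F$, $u$ stay bounded as $t\to+\infty$, we have $c_T>1$ at some time.
\end{itemize}
\end{corollary}

\begin{proof}
(a) Such a bounce has $u=0$, $\mu=0$ and $c_S^2=1$. It is weakly stable, which contradicts (ii).

(b) Boundedness gives $P\to0$ at both ends, which contradicts (i). For $a=\cosh\lambda t$, the closure of the trajectory is a compact segment, and $\dot R$ and $\dot G$ are bounded. So $F$, $\dot F$ and $u$ are bounded.

(c) Here $P\to0$ in the future. The time reverse of (i) then excludes $P(t_b)\le0$, so (ii) holds with the given direction of time. Thus $u/a$ is negative at some time and tends to zero in the future. By (\ref{P}), $B>A$ somewhere.
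\end{proof}

\section{Conclusion}

We have constructed a class of exact, linearly stable bounces in purely metric $f(R,G)$ gravity. The results are as follows.
\begin{itemize}
\item[(i)] The universe is flat and geodesically complete, and contains no matter. The tensor and scalar modes are free of ghosts and gradient instabilities for all $t$, and the tensor coefficients are bounded away from zero (Theorem \ref{main}).
\item[(ii)] The theory departs from the Horndeski class only during an interval of the contraction, which can be arbitrarily short. The bounce and the expansion are governed by $f(R)$ gravity.
\item[(iii)] In the explicit model, a power-law contraction is followed by a quintom crossing, a bounce, and a stable de Sitter phase. Every Fourier mode of $\zeta$ and $\gamma$ stays bounded (Proposition \ref{bdd}).
\item[(iv)] No such solution exists in $f(R)$ or $R+g(G)$ gravity, or for $a=\cosh\lambda t$ with a regular $f$ (Proposition \ref{fG} and Corollary \ref{cor}).
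\item[(v)] The explicit model has two unusual features: $f_R$ is unbounded in the infinite past, and gravitational waves are superluminal during the early contraction. Corollary \ref{cor} shows that an irregular past and some tensor superluminality are unavoidable for a stable $f(R,G)$ bounce with a regular future.
\end{itemize}

These statements concern linear perturbations of the FLRW solution. Where $\mu>0$, short scalar waves are superluminal \cite{DS}. De Felice and Tanaka \cite{DT} showed that a nondegenerate Hessian also brings a ghost on anisotropic backgrounds, whose mass diverges in the isotropic limit. In our models this affects only the interval $I$, but it means that they should be regarded as effective descriptions close to FLRW. We have not studied nonlinear stability, the strong-coupling scale, the inclusion of matter, or an exit from the de Sitter phase.

\end{document}
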